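\documentclass[journal,letterpaper,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{constr}{Construction}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
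\title{The Redundancy of Correcting Several Substitutions\\ in Nanopore Reads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the nanopore model of Banerjee \emph{et al.}, a $q$-ary word of length $n$ is observed through the compositions of its windows of length $\ell$. One substitution in the resulting read vector can be corrected with $\log\log n+O(1)$ redundant symbols, and this is optimal. We treat $t$ substitutions, for all fixed $q,\ell\geq2$. The optimal redundancy is shown to be $(\lfloor t/2\rfloor+o(1))\log n$ for $t=2,3,4$. For every $t$ it lies between $\lfloor t/2\rfloor\log n-O(1)$ and $(t-1)\log n+O(\log\log n)$, and for $t=5$ it is at most $(3+o(1))\log n$. These bounds refute a lower bound of $t\log n-O(1)$ that has been stated for $t\geq2$. We do not determine the leading coefficient for $t\geq5$. We do show that any coefficient below $t-2$ would improve the best known classical codes of distance $t+1$ over large alphabets.
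\end{abstract}

\section{Introduction}\label{sec:intro}

Nanopore sequencers are attractive readers for DNA storage because they are portable and handle long strands. Such a device pulls a strand through a pore and records an ionic current. Several nucleotides occupy the pore at once, so each measurement depends on a window of the strand, and noise may cause a measurement to be misread.

Following the models of Mao \emph{et al.}~\cite{Mao}, Banerjee, Yehezkeally, Wachter-Zeh and Yaakobi~\cite{BYWY} represented the output by the \emph{read vector}, which lists the compositions of all windows of length $\ell$. For $\ell\geq3$ they proved that correcting one substitution in this vector takes $\log\log n+O(1)$ redundant symbols, and they raised the question of several substitutions. Sun and Ge~\cite{SG} found the additive constant for one substitution and $\ell\geq3$. They also studied $\ell=2$, where they showed that the redundancy for two substitutions lies between $\log n-O(1)$ and $\log n+4\log\log n+O(1)$. For binary inputs and general $t$, a construction with redundancy $t\log n+O(1)$ appears in~\cite{BYWY2}, together with the claim that it is optimal for all $t,\ell\geq2$. Deletions and duplications in this model are treated in~\cite{BYWY3,YYS}, and a channel that outputs the windows themselves is treated in~\cite{XC}.

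Our question is the following. Let $\rho_t(n)$ be the least redundancy of a code in $\Sigma_q^n$ whose read vectors are at pairwise Hamming distance greater than $2t$. How does $\rho_t(n)$ grow?

\begin{theorem}\label{th:main}
Fix $q\geq2$, $\ell\geq2$ and $t\geq1$. With logarithms to the base $q$,
\begin{align}
\rho_t(n)&\geq\lfloor t/2\rfloor\log n+(t\bmod2)\log\log n-O(1),\label{eq:lower}\\
\rho_t(n)&\leq(t-1)\log n+t\log\log n+O(1),\label{eq:greedy}\\
\rho_t(n)&\leq(t-2)\log n+O\big((\log n)^{9/10}\big)\qquad\text{if }t\in\{3,4,5\}.\label{eq:sharp}
\end{align}
In particular, $\rho_t(n)=(\lfloor t/2\rfloor+o(1))\log n$ for $t=2,3,4$.
\end{theorem}

For $t=1$ this recovers the result of~\cite{BYWY}. For $t=2$ it extends the upper bound of~\cite{SG} to every $\ell$ and halves its second term. Table~\ref{tab} compares the leading coefficients.

Bound~\eqref{eq:greedy} contradicts the lower bound $t\log n-O(1)$ of~\cite[Th.~17]{BYWY2} for every $t,\ell\geq2$. The case $t=\ell=2$ of that claim already conflicts with~\cite{SG}. The clique cover used in~\cite{BYWY2} has a parameter $p$. Its cliques have at most $p^t$ elements, and almost every word is a singleton once $p\geq\log_2n$. It can therefore yield only a bound of order $\log\log n$.

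\begin{table}[t]
\centering
\caption{Bounds on the coefficient of $\log n$ in $\rho_t(n)$}\label{tab}
\begin{tabular}{lccccc}
\toprule
 & $t=2$ & $t=3$ & $t=4$ & $t=5$ & $t\geq6$\\
\midrule
Earlier upper bound, $q=2$ \cite{BYWY2} & $2$ & $3$ & $4$ & $5$ & $t$\\
Earlier upper bound, $\ell=2$ \cite{SG} & $1$ & -- & -- & -- & --\\
Upper bound here, all $q,\ell\geq2$ & $1$ & $1$ & $2$ & $3$ & $t-1$\\
Lower bound here, all $q,\ell\geq2$ & $1$ & $1$ & $2$ & $2$ & $\lfloor t/2\rfloor$\\
\bottomrule
\end{tabular}
\end{table}

One would like to know whether $\lfloor t/2\rfloor$ is the right coefficient for every $t$. We have not settled this. Theorem~\ref{th:classical} shows that a positive answer, even for binary inputs, would make the Hamming bound tight to first order at distance $t+1$ over every alphabet. That problem is open already at distance six. Over large alphabets, the best known coefficient at distance $d$ is $d-3$, due to Yekhanin~\cite{Yek}, who built on~\cite{YD}.

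Yekhanin's paper is the closest work to~\eqref{eq:sharp}. It combines moment checks with Behrend's spheres~\cite{Beh} and meets the Hamming coefficient at distances four and five. We also use a linear and a quadratic check on Behrend-type locators. However, his theorem concerns a fixed alphabet and errors in single coordinates. Two read vectors disagree in clusters of length up to $\Theta(\log n)$, which behave like symbols of a growing alphabet and can cross the boundaries of any partition into blocks. We handle the first difficulty with weights that are polynomials in two variables, and the second with a Gray code. Choosing weights so that many linear equations can be avoided at once is an idea found in~\cite{AFS,WZG}, which build on Ruzsa's work~\cite{Ruz}. The way one set of weights serves many error patterns is in the spirit of zero-error coding for compound sources~\cite{GKV,Sim}.

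Section~\ref{sec:prelim} fixes the notation and shows that disagreements between read vectors come in clusters. Section~\ref{sec:lower} proves~\eqref{eq:lower} and the reduction from classical codes. Sections~\ref{sec:greedy} and~\ref{sec:sharp} prove~\eqref{eq:greedy} and~\eqref{eq:sharp}, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Terminology}

Write $\Sigma_q=\{0,\ldots,q-1\}$ and $[n]=\{1,\ldots,n\}$. Hamming distance is denoted by $d_H$, and $\one_a$ is the unit vector with its one in coordinate $a$. Logarithms are to the base $q$ unless a base is shown. The parameters $q,\ell\geq2$ and $t\geq1$ are fixed, implied constants may depend on them, and $n$ is sufficiently large. The \emph{composition} of a word is the multiset of its symbols.

\begin{defn}[\cite{BYWY}]
The \emph{read vector} $\cR(\bx)$ of $\bx\in\Sigma_q^n$ has length $n+\ell-1$. Its $j$-th entry is the composition of $(x_i:i\in[n],\ j-\ell<i\leq j)$.
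\end{defn}

This is the $(\ell,1)$-read vector of~\cite{BYWY}. Its entries lie in an alphabet $\Gamma$ whose size depends only on $q$ and $\ell$.

\begin{example}\label{ex:read}
For $\ell=3$, the words $\bx=(0,1,2,0,1,1)$ and $\by=(1,0,2,1,0,1)$ have the read vectors
\[
(0,01,012,012,012,011,11,1)\quad\text{and}\quad(1,01,012,012,012,011,01,1),
\]
which disagree only in positions $1$ and $7$.
\end{example}

\subsection{Properties of the Read Vectors}

Given $\bx,\by\in\Sigma_q^n$, put $z_i=\one_{x_i}-\one_{y_i}\in\Z^q$ for $i\in[n]$, and $z_i=0$ for all other integers $i$. Let $e_j=z_{j-\ell+1}+\cdots+z_j$. The read vectors disagree exactly on $J(\bx,\by)=\{j:e_j\neq0\}$, and
\begin{equation}\label{eq:diff}
e_j-e_{j-1}=z_j-z_{j-\ell}\qquad(j\in\Z).
\end{equation}
If $J(\bx,\by)$ is empty, then $z$ is periodic with finite support, so $\bx=\by$.

As in~\cite{BYWY}, we limit the runs in the interleaved subsequences of a codeword. Put $k=\lceil\log n\rceil+2$ and $b=k\ell$. Let $\cS$ be the set of $\bx\in\Sigma_q^n$ that contain no run $x_i=x_{i+\ell}=\cdots=x_{i+(k-1)\ell}$. A random word contains such a run with probability at most $nq^{1-k}\leq1/2$, so
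\begin{equation}\label{eq:S}
|\cS|\geq q^n/2.
\end{equation}

\begin{lemma}\label{lem:isolated}
If $\bx\in\cS$ and $\by\in\Sigma_q^n$, then every element of $J(\bx,\by)$ is within distance $b$ of another element.
\end{lemma}
\begin{IEEEproof}
A nonzero $z_i$ determines $x_i$. Hence, if $z$ takes one value at $k$ indices spaced $\ell$ apart, that value is zero.

Suppose that $e$ vanishes on $[j-b,j-1]$ and on $[j+1,j+b]$. By~\eqref{eq:diff}, $z_m=z_{m-\ell}$ for all $m$ in $[j-b+1,j-1]$ or in $[j+2,j+b]$. The first range gives $z_i=z_{i-\ell}=\cdots=z_{i-(k-1)\ell}$ for $j-\ell<i<j$. Since $\ell\geq2$, the second gives $z_j=z_{j+\ell}=\cdots=z_{j+(k-1)\ell}$. Thus $z_{j-\ell+1}=\cdots=z_j=0$, and so $e_j=0$.
\end{IEEEproof}

Cut a set of integers wherever two consecutive elements are more than $b$ apart, and call the pieces \emph{clusters}. By Lemma~\ref{lem:isolated}, every cluster of $J(\bx,\by)$ has at least two elements. This gives the following.

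\begin{corollary}\label{cor:clusters}
If $\bx\in\cS$ and $|J(\bx,\by)|\leq2t$, then $J(\bx,\by)$ is covered by at most $t$ intervals of $2tb$ positions each.
\end{corollary}

\subsection{Error Model}

The decoder receives $\cR(\bx)$ with at most $t$ entries replaced arbitrarily.

\begin{defn}
A set $\cC\subseteq\Sigma_q^n$ is a \emph{$t$-substitution read code} if $d_H(\cR(\bx),\cR(\by))>2t$ for all distinct $\bx,\by\in\cC$. Its \emph{redundancy} is $n-\log|\cC|$, and $\rho_t(n)$ is the least redundancy of such a code.
\end{defn}

\section{Minimum Redundancy of $t$-Substitution Read Codes}\label{sec:lower}

\subsection{Families of Confusable Read Vectors}

We start from the cliques of~\cite{BYWY}, which were adapted there from~\cite{CKY}.

\begin{defn}
A \emph{segment of height $p$} is a substring of length $p\ell$, viewed as $p$ consecutive rows of length $\ell$. It is \emph{active}, with \emph{state} $h\in\{0,\ldots,p\}$, if its first $h$ rows begin with $01$ and its other rows begin with $10$. To \emph{change the state} is to rewrite the first two symbols of the rows accordingly.
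\end{defn}

A uniformly random segment is active with probability $(p+1)q^{-2p}$. The words in Example~\ref{ex:read} are active segments of height $2$, with states $2$ and $0$.

\begin{lemma}\label{lem:state}
Changing the states of $m$ disjoint active segments of a word changes at most $2m$ entries of its read vector.
\end{lemma}
\begin{IEEEproof}
By the triangle inequality it is enough to take $m=1$. If the state moves by $h$, then for some $i$,
\[
\sum_jz_jX^j=\pm(\one_0-\one_1)X^i(1-X)\big(1+X^\ell+\cdots+X^{(h-1)\ell}\big).
\]
Multiplying by $(1-X^\ell)/(1-X)$ gives $\sum_je_jX^j=\pm(\one_0-\one_1)X^i(1-X^{h\ell})$, which has two terms.
\end{IEEEproof}

\subsection{An Upper Bound on the Code Size}

\begin{theorem}\label{th:lower}
Every $t$-substitution read code has redundancy at least $\lfloor t/2\rfloor\log n+(t\bmod2)\log\log n-O(1)$.
\end{theorem}
\begin{IEEEproof}
Fix $\lfloor n/(2\ell)\rfloor$ disjoint segments of height $1$ in the left half of the word. In the right half, fix $\lfloor n/(2p\ell)\rfloor$ disjoint segments of height $p=\lfloor\frac14\log n\rfloor$. Let $m=\Theta(n)$ be half the expected number of active left segments, rounded down. Call a word \emph{regular} if it has at least $m$ active left segments and at least one active right segment. Each right segment is active with probability at least $n^{-1/2}$. Together with Chernoff's bound for the left half, this shows that the irregular words form a fraction $\exp(-\Omega(\sqrt n/\log n))$ of $\Sigma_q^n$.

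Place two regular words in the same \emph{cell} if they differ only in the states of the first $m$ active left segments and of the first active right segment. A change of state does not affect which segments are active. The cells therefore partition the regular words, and each is a copy of $\{0,1\}^m\times\{0,\ldots,p\}$. By Lemma~\ref{lem:state}, two codewords in one cell differ in more than $t$ of these $m+1$ coordinates.

Let $s=\lfloor t/2\rfloor$. Assign to each codeword the points of its cell obtained by changing at most $s$ of the first $m$ coordinates and, if $t$ is odd, choosing the last coordinate freely. These sets are disjoint, and each has at least $\binom ms(p+1)^{t\bmod2}$ points. Hence a code $\cC$ satisfies
\[
\frac{|\cC|}{q^n}\leq\frac1{\binom ms(p+1)^{t\bmod2}}+\exp\big(-\Omega(\sqrt n/\log n)\big),
\]
and the claim follows.
\end{IEEEproof}

The same cells contain Hamming spaces over arbitrarily large alphabets, even when $q=2$. Let $A_Q(m,d)$ be the largest size of a $Q$-ary code of length $m$ and Hamming distance $d$. As in~\cite{YD,Yek}, put
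\[
c(Q,d)=\liminf_{m\to\infty}\frac{\log\big(Q^m/A_Q(m,d)\big)}{\log m}.
\]

\begin{theorem}\label{th:classical}
For every $Q\geq2$, we have $\liminf_{n\to\infty}\rho_t(n)/\log n\geq c(Q,t+1)$.
\end{theorem}
\begin{IEEEproof}
Fix $\lfloor n/(p\ell)\rfloor$ disjoint segments of height $p=Q-1$. Let $m=\Theta(n)$ be half the expected number of active ones, rounded down. All but a fraction $e^{-\Omega(n)}$ of the words have at least $m$ active segments. Varying the states of the first $m$ of them partitions these words into copies of $\Sigma_Q^m$. By Lemma~\ref{lem:state}, a $t$-substitution read code $\cC$ meets each copy in a code of distance at least $t+1$. Thus
\[
|\cC|/q^n\leq A_Q(m,t+1)/Q^m+e^{-\Omega(n)}.
\]
The first term is at least $(Qm)^{-t}$ by the Gilbert bound, so the second is negligible. Finally, $\log m=\log n-O(1)$.
\end{IEEEproof}

For large $Q$ and $t\geq3$, the best known bound is $c(Q,t+1)\leq t-2$~\cite{Yek}. Any read code with a smaller leading coefficient would improve it.

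\section{Read Codes for Any Number of Substitutions}\label{sec:greedy}

We apply Varshamov's greedy choice of parity checks~\cite{Var}, but only to the differences that Lemma~\ref{lem:isolated} permits. Put $N=n+\ell-1$ and identify $\Gamma$ with $\{0,\ldots,|\Gamma|-1\}$. Let $\cE$ be the set of nonzero vectors in $\Z^N$ that have
\begin{itemize}
\item entries of absolute value less than $|\Gamma|$,
\item at most $2t$ nonzero entries, and
\item at least two elements in every cluster of their support.
\end{itemize}

\begin{lemma}\label{lem:greedy}
There are a prime $P=O(n^{t-1}b^t)$ and residues $h_1,\ldots,h_N$ such that $\sum_jh_jf_j\not\equiv0\pmod P$ for all $\bff\in\cE$.
\end{lemma}
\begin{IEEEproof}
We count the $\bff\in\cE$ whose last nonzero entry is in a given position $j$. Suppose the support has $s$ elements and $g$ clusters, so that $2g\leq s\leq2t$. Of the $s-1$ gaps between consecutive elements, $g-1$ exceed $b$ and have fewer than $N$ possible lengths each. The other $s-g$ have at most $b$ possible lengths each. There are $O(1)$ choices for $s$, for which gaps are long, and for the nonzero values. Since $N^{g-1}b^{s-g}\leq N^{t-1}b^t$, the count is $O(N^{t-1}b^t)$, uniformly in $j$.

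By Bertrand's postulate there is a prime $P$ of this order that exceeds both the count and $|\Gamma|$. Choose $h_1,h_2,\ldots$ in turn. Each $\bff$ ending at $j$ excludes exactly one value of $h_j$, so some value remains.
\end{IEEEproof}

\begin{constr}\label{con:greedy}
For a residue $a$ modulo $P$, let
\[
\cC_a=\Big\{\bx\in\cS:\ \sum_{j=1}^Nh_j\,\cR(\bx)_j\equiv a\pmod P\Big\}.
\]
\end{constr}

\begin{theorem}
Every $\cC_a$ is a $t$-substitution read code, and some $\cC_a$ has redundancy at most $(t-1)\log n+t\log\log n+O(1)$.
\end{theorem}
\begin{IEEEproof}
If distinct $\bx,\by\in\cS$ have read vectors at distance at most $2t$, then $\cR(\bx)-\cR(\by)\in\cE$ by Lemma~\ref{lem:isolated}. By Lemma~\ref{lem:greedy} they do not lie in the same $\cC_a$. By~\eqref{eq:S}, some $\cC_a$ has at least $q^n/(2P)$ words.
\end{IEEEproof}

\section{Read Codes for Three, Four and Five Substitutions}\label{sec:sharp}

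This section saves one more multiple of $\log n$. The argument uses nothing about read vectors beyond Corollary~\ref{cor:clusters}, so we state it for arbitrary words.

\begin{theorem}\label{th:hash}
Let $t\in\{3,4,5\}$ and let $N$ be sufficiently large. Let $\Gamma$ be an alphabet and $B\geq2$ an integer, with $|\Gamma|,B\leq2^{(\log_2N)^{1/5}}$. There is a map $\Phi$ on $\Gamma^N$ that takes at most
\[
N^{t-2}\,2^{O((\log_2N)^{9/10})}
\]
values and has the following property. If $\bs\neq\bs'$ disagree in at most $2t$ positions, and these are covered by at most $t$ intervals of $B$ positions each, then $\Phi(\bs)\neq\Phi(\bs')$. The implied constant is absolute.
\end{theorem}

Call an integer vector \emph{convex} if its entries sum to zero and exactly one is negative. Behrend's construction gives large sets on which linear equations with convex coefficients have only trivial solutions. In our checks, the coefficients come from weights attached to symbols, and no single choice of integer weights makes every relevant equation convex.

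\begin{example}
Give the symbols $\tau_1,\tau_2,\tau_3,\tau_4$ the weights $3,2,1,0$. Four changes $\tau_1\to\tau_2\to\tau_3\to\tau_4\to\tau_1$ lower the weight by $(1,1,1,-3)$, which is convex. The changes $\tau_1\to\tau_3\to\tau_2\to\tau_4\to\tau_1$ give $(2,-1,2,-3)$, which is not.
\end{example}

We will store many weight functions as the coefficients of one polynomial, arranged so that any one of them can be isolated.

\subsection{Patterns of Disagreement}

A \emph{pattern} is a matrix over $\{0,\pm1\}$ with $w\leq5$ rows $\bv_1,\ldots,\bv_w$, none of them zero, whose columns each sum to zero. It is \emph{paired} if $w=4$ and, after reordering, $\bv_2=-\bv_1$ and $\bv_4=-\bv_3$.

\begin{lemma}\label{lem:patterns}
Let $W\subseteq\mathbb{Q}^w$ be the column space of a pattern that is not paired. Then $W$ contains integer vectors $\bc^{(1)},\bc^{(2)}$ such that $\bc^{(1)}$ is convex and one of the following holds.
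\begin{enumerate}
\item[(a)] $\bc^{(1)}$ has no zero entry, and $\bc^{(2)}=0$.
\item[(b)] $w=5$, and $\bc^{(1)},\bc^{(2)}$ span $W$.
\item[(c)] $w=5$, both vectors are convex, their supports partition $[5]$, and every vector of $W$ sums to zero on each support.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The space $W$ is a nonzero subspace of the vectors with sum zero. If $\dim W=w-1$, it contains $(1,\ldots,1,1-w)$, and (a) holds. Assume from now on that $\dim W\leq w-2$.

If $\dim W=1$, all nonzero columns equal one vector up to sign, and that vector has no zero entry. Then $w$ is even, so $w=4$ and the pattern is paired. Hence $\dim W\geq2$ and $w\in\{4,5\}$.

Suppose $\dim W=w-2$. Then $W$ consists of the vectors with sum zero that are orthogonal to some nonconstant $\br\in\mathbb{Q}^w$. If $\br$ takes at least three values, one of its entries lies strictly between the least and the greatest. That entry is an average of all the others with positive rational weights, which gives (a). Otherwise we may take $\br$ to be the indicator of a set $I$, and $W$ consists of the vectors that sum to zero on $I$ and on its complement. Neither set is a singleton, since no row is zero. For $w=4$ the pattern would be paired. For $w=5$, after reordering, $(1,-1,0,0,0)$ and $(0,0,1,1,-2)$ give (c).

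There remains $w=5$ with $\dim W=2$. For (b) it suffices to find a convex vector in $W$. A column with two nonzero entries is convex. If there is no such column, every nonzero column has exactly one zero, and two of them have their zeros in different rows. After changing the sign of one if necessary, they agree in at least two of the other three rows. Their difference has two or three nonzero entries, so it is convex up to sign.
\end{IEEEproof}

There are finitely many patterns with at most $20$ columns. After scaling, we can therefore fix an absolute integer $C\geq1$ with the following property. For every unpaired pattern with at most $20$ nonzero columns, $\bc^{(1)}$ and $\bc^{(2)}$ can be chosen as integer combinations of the columns, with all coefficients and all entries at most $C$ in absolute value.

We also need two standard facts, due in essence to Behrend~\cite{Beh} and to Kleitman and Spencer~\cite{KS}. Both are proved in the appendix.

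\begin{lemma}\label{lem:behrend}
For $u\geq3$ there is a set $D\subseteq\{0,\ldots,M-1\}$, with $|D|=2^{u^2}$ and $M=2^{u^2+O(u)}$, that has the following property. Let $\bc\in\Z^w$ be convex with entries at most $C$ in absolute value. If $\bd\in D^w$ and $\bc\cdot\bd=0$, then $\bd$ is constant on the support of $\bc$.
\end{lemma}

\begin{lemma}\label{lem:cover}
For a finite set $\cT$ with $|\cT|\geq2$, there are $K=O(\log_2|\cT|)$ maps $\theta_\kappa=(\theta^{(1)}_\kappa,\theta^{(2)}_\kappa):\cT\to\{-C,\ldots,C\}^2$, $\kappa\in[K]$, such that every map from at most $20$ elements of $\cT$ to $\{-C,\ldots,C\}^2$ is a restriction of one of them.
\end{lemma}

\subsection{The Construction}

Put $u=\lceil(\log_2N)^{1/10}\rceil$, so that $\log_2N\leq u^{10}\leq\log_2N+O(u^9)$. Take $D$ and $M$ from Lemma~\ref{lem:behrend}.

\emph{Arrays.} Let $\Omega=\{0,\ldots,u^3-1\}\times\{0,\ldots,u^5-1\}$. We identify an array $\xi\in D^\Omega$ with the polynomial $\sum_{\omega\in\Omega}\xi(\omega)X^{\omega_1}Y^{\omega_2}$. There are $2^{u^{10}}\geq N$ arrays. List them as $\xi_0,\xi_1,\ldots$ in a reflected Gray code, so that consecutive arrays differ in one entry. Each \emph{step} $\delta_i=\xi_i-\xi_{i-1}$ is then one of at most $2Mu^8$ monomials.

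\emph{Types.} Divide $[N]$ into blocks of $B$ positions, and give position $j$ the block index $i(j)=t+\lfloor(j-1)/B\rfloor<N$. The \emph{label} of $j$ is
\[
\lambda(j)=\big(j\bmod(t+1)B;\ \delta_{i(j)},\delta_{i(j)-1},\ldots,\delta_{i(j)-t+1}\big).
\]
In a word $\bs$, position $j$ has the \emph{type} $\tau_j=(\lambda(j),s_j)$. The set $\cT$ of possible types satisfies
\[
|\cT|\leq(t+1)B\,(2Mu^8)^t\,|\Gamma|=2^{O(u^2)}.
\]
Identify the types with distinct residues modulo a prime $P_0>t$ with $P_0=2^{O(u^2)}$. For a function $f$ on $\cT$ and $\bv\in\Z^{\cT}$, write $\ip f\bv=\sum_\tau f(\tau)v(\tau)$.

\emph{Weights and locators.} Take $K=O(u^2)$ maps from Lemma~\ref{lem:cover}, and define
\[
\Theta_\nu(\tau)=\sum_{\kappa=1}^K\theta^{(\nu)}_\kappa(\tau)\,X^\kappa Y^{\kappa^2}\qquad(\nu=1,2).
\]
Let $G=5tKCM$ and $U=u^3+K$, and let $\varphi:\Z[X,Y]\to\Z$ be the substitution $X=G$, $Y=G^U$. Call a polynomial \emph{small} if its degree in $X$ is less than $U$ and its coefficients are less than $G$ in absolute value. Distinct monomials of a small polynomial go to distinct powers of $G$. By considering the lowest of these powers, we see that
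\begin{equation}\label{eq:small}
\varphi(F)\neq0\quad\text{for every nonzero small }F.
\end{equation}
The \emph{locators} $a_i=\varphi(\xi_i)$ are therefore distinct. The \emph{weights} are $\vartheta_\nu(\tau)=\varphi(\Theta_\nu(\tau))$. They satisfy
\[
0\leq a_i<L:=G^{Uu^5},\qquad|\vartheta_\nu(\tau)|<H:=G^{U(K^2+1)}.
\]
Since $\log_2G=u^2+O(u)$ and $U=u^3+O(u^2)$, we have $\log_2L=u^{10}+O(u^9)$ and $\log_2H=O(u^9)$.

\emph{The modulus.} Let $Z=100t^2H^2L$. Choose a prime $P$ that exceeds $(2Z+1)(2|\cT|+1)^{8t}$ and is at most twice this number. Then
\begin{equation}\label{eq:P}
\log_2P=\log_2N+O(u^9).
\end{equation}

\begin{lemma}\label{lem:mu}
There is a map $\mu:\cT\to\Z/P\Z$ with the following property. Let $\bv,\bv'\in\{0,\pm1\}^{\cT}$ have at most $4t$ nonzero entries each, and suppose that $\bff=\ip{\vartheta_1}{\bv'}\bv-\ip{\vartheta_1}{\bv}\bv'$ is nonzero. Then $\ip\mu\bff$ is not congruent to any integer in $[-Z,Z]$.
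\end{lemma}
\begin{IEEEproof}
The entries of $\bff$ are at most $8tH<P$ in absolute value, so $\bff$ is nonzero modulo $P$. For a uniformly random $\mu$, the residue $\ip\mu\bff$ is uniform, and the property fails for $(\bv,\bv')$ with probability $(2Z+1)/P$. There are at most $(2|\cT|+1)^{8t}$ pairs, so a union bound applies.
\end{IEEEproof}

\begin{constr}\label{con:hash}
For $\bs\in\Gamma^N$ with types $\tau_1,\ldots,\tau_N$, let $\Phi(\bs)$ consist of
\begin{align*}
\Phi_0(\bs)&=\Big(\sum_j\tau_j^{\,m}\bmod P_0\Big)_{0\leq m<4t},\\
\Phi_1(\bs)&=\sum_j\vartheta_1(\tau_j)\,a_{i(j)}\bmod P,\\
\Psi(\bs)&=\sum_j\Big(\vartheta_1(\tau_j)\,a_{i(j)}^2+\mu(\tau_j)\,a_{i(j)}\Big)\bmod P&&\text{(only if }t\geq4),\\
\Phi_2(\bs)&=\sum_j\vartheta_2(\tau_j)\,a_{i(j)}\bmod P&&\text{(only if }t=5).
\end{align*}
\end{constr}

The map $\Phi$ takes at most $P_0^{4t}P^{t-2}$ values. By~\eqref{eq:P}, this is the bound claimed in Theorem~\ref{th:hash}.

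\subsection{Correctness of the Construction}

Throughout this subsection, suppose that $\bs\neq\bs'$ disagree as in Theorem~\ref{th:hash} and that $\Phi(\bs)=\Phi(\bs')$. We will reach a contradiction.

Each of the covering intervals crosses at most one boundary between blocks. There is thus a residue $r$ modulo $t+1$ such that no interval crosses into a block whose index is congruent to $r$. Group the blocks into \emph{superblocks} of $t+1$ consecutive indices, each beginning with an index congruent to $r$. The disagreements then lie in $w\leq t$ superblocks.

Let the $g$-th of these begin with the index $i_g$. Since $i(j)\geq t$ for all $j$, we have $i_g\geq0$. Put $\alpha_g=a_{i_g}$, and note that $\alpha_1,\ldots,\alpha_w$ are distinct. Define
\[
\bv_g=\sum_j\big(\one_{\tau_j}-\one_{\tau'_j}\big)\in\Z^{\cT},
\]
where $j$ runs over the $g$-th superblock and $\tau_j,\tau_j'$ are the types in $\bs,\bs'$. Positions in one superblock have distinct labels. Hence each $\bv_g$ is a nonzero vector over $\{0,\pm1\}$, and these vectors have at most $4t$ nonzero entries in total.

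\begin{lemma}\label{lem:equations}
The vectors $\bv_1,\ldots,\bv_w$ are the rows of a pattern. For each check $\Phi_\nu$, $\nu\in\{1,2\}$, that is present,
\begin{equation}\label{eq:linear}
\sum_{g=1}^w\ip{\vartheta_\nu}{\bv_g}\,\alpha_g=0\quad\text{in }\Z.
\end{equation}
If $t\geq4$, there is also a map $\sigma:\cT\to\Z$ with $|\sigma|<L$ such that
\begin{equation}\label{eq:quadratic}
\sum_{g=1}^w\Big(\ip{\vartheta_1}{\bv_g}\,\alpha_g^2+\ip{2\vartheta_1\sigma+\mu}{\bv_g}\,\alpha_g\Big)\equiv0\pmod P.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The vector $\sum_g\bv_g$ has at most $4t$ nonzero entries, each at most $t<P_0$ in absolute value. Equality of $\Phi_0$ says that it is annihilated modulo $P_0$ by a Vandermonde matrix with $4t$ rows. Hence $\sum_g\bv_g=0$.

The label of $j$ determines $i(j)$ modulo $t+1$, and hence how many blocks precede $j$ in its superblock. It also records the steps across those blocks. So the difference between $a_{i(j)}$ and the first locator of the superblock depends only on $\lambda(j)$. Let $\sigma(\tau)$ be this difference for types $\tau$ with that label, and set $\sigma=0$ on all other types.

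The difference of the values of $\Phi_\nu$ is now
\[
\sum_g\sum_\tau v_g(\tau)\vartheta_\nu(\tau)\big(\alpha_g+\sigma(\tau)\big)
=\sum_g\ip{\vartheta_\nu}{\bv_g}\alpha_g+\Big\langle\vartheta_\nu\sigma,\sum_g\bv_g\Big\rangle .
\]
The last term is zero. What remains is divisible by $P$ and has absolute value at most $4tHL<P$, which proves~\eqref{eq:linear}. Expanding $\Psi$ in the same way gives the left side of~\eqref{eq:quadratic} plus $\ip{\vartheta_1\sigma^2+\mu\sigma}{\sum_g\bv_g}=0$.
\end{IEEEproof}

The linear checks alone exclude all patterns but one kind.

\begin{lemma}\label{lem:unpaired}
The pattern $\bv_1,\ldots,\bv_w$ is paired.
\end{lemma}
\begin{IEEEproof}
Suppose not. The pattern has at most $4t\leq20$ nonzero columns. Let $W$, $\bc^{(1)}$ and $\bc^{(2)}$ be as in Lemma~\ref{lem:patterns}, with the bounds given by $C$. For $\kappa\in[K]$ and $\nu\in\{1,2\}$ put
\[
\bc^{(\nu)}_\kappa=\big(\ip{\theta^{(\nu)}_\kappa}{\bv_1},\ldots,\ip{\theta^{(\nu)}_\kappa}{\bv_w}\big)\in W.
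\]
By Lemma~\ref{lem:cover}, some $\kappa_0$ satisfies $\bc^{(\nu)}_{\kappa_0}=\bc^{(\nu)}$ for both values of $\nu$.

For $\omega\in\Omega$ let $\bd(\omega)=(\xi_{i_1}(\omega),\ldots,\xi_{i_w}(\omega))\in D^w$, and let $\bd(\omega)=0$ for $\omega\in\Z^2\setminus\Omega$. The polynomial $\sum_g\ip{\Theta_\nu}{\bv_g}\,\xi_{i_g}$ has degree less than $U$ in $X$, and its coefficients are at most $4tKCM<G$ in absolute value. If $\Phi_\nu$ is present, this polynomial is zero by~\eqref{eq:linear} and~\eqref{eq:small}. Comparing coefficients gives
\begin{equation}\label{eq:conv}
\sum_{\kappa=1}^K\bc^{(\nu)}_\kappa\cdot\bd\big(\omega'-(\kappa,\kappa^2)\big)=0\qquad\text{for all }\omega'\in\Z^2.
\end{equation}

Call $\omega$ \emph{bad} if $\bd(\omega)$ is not orthogonal to $W$. We claim that no point is bad. Otherwise, choose a bad $\omega$ that minimizes the linear form $\psi(\omega)=\omega_2-2\kappa_0\omega_1$; this is possible because all bad points lie in $\Omega$. With $\omega'=\omega+(\kappa_0,\kappa_0^2)$,
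\[
\psi\big(\omega'-(\kappa,\kappa^2)\big)=\psi(\omega)-(\kappa-\kappa_0)^2 .
\]
Thus $\omega'-(\kappa,\kappa^2)$ is not bad when $\kappa\neq\kappa_0$, and the corresponding terms of~\eqref{eq:conv} vanish. It follows that $\bc^{(1)}\cdot\bd(\omega)=0$. Likewise $\bc^{(2)}\cdot\bd(\omega)=0$, because either $\bc^{(2)}=0$, or $w=5$ and $\Phi_2$ is present.

In case (a) of Lemma~\ref{lem:patterns}, Lemma~\ref{lem:behrend} shows that $\bd(\omega)$ is constant. In case (b), $\bd(\omega)$ is orthogonal to a spanning set of $W$. In case (c), it is constant on each of the two supports. In every case it is orthogonal to $W$, contrary to the choice of $\omega$. This proves the claim.

Hence $\bc^{(1)}\cdot\bd(\omega)=0$ for every $\omega\in\Omega$. By Lemma~\ref{lem:behrend}, the arrays $\xi_{i_g}$ with $g$ in the support of $\bc^{(1)}$ all coincide. That support has at least two elements and the arrays are distinct, which is a contradiction.
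\end{IEEEproof}

The quadratic check excludes the remaining kind. The last step below is the classical argument that a parabola is a Sidon set~\cite{ET}.

\begin{lemma}\label{lem:paired}
The pattern $\bv_1,\ldots,\bv_w$ is not paired.
\end{lemma}
\begin{IEEEproof}
Suppose $w=4$, $\bv_2=-\bv_1$ and $\bv_4=-\bv_3$. Then $t\geq4$, so~\eqref{eq:quadratic} is available. Put $\beta_g=\ip{\vartheta_1}{\bv_g}$, so that $|\beta_g|\leq4tH$. By Lemma~\ref{lem:cover}, some $\theta_\kappa^{(1)}$ agrees with $\bv_g$ on the support of $\bv_g$. The small polynomial $\ip{\Theta_1}{\bv_g}$ is therefore nonzero, and $\beta_g\neq0$ by~\eqref{eq:small}.

Equation~\eqref{eq:linear} reads
\begin{equation}\label{eq:pair1}
\beta_3(\alpha_3-\alpha_4)=-\beta_1(\alpha_1-\alpha_2).
\end{equation}
Multiply~\eqref{eq:quadratic} by $\beta_3$, substitute~\eqref{eq:pair1}, and cancel $\alpha_1-\alpha_2$, which is nonzero modulo $P$. With $\bff=\beta_3\bv_1-\beta_1\bv_3$, the result is
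\begin{equation}\label{eq:pair2}
\beta_1\beta_3(\alpha_1+\alpha_2-\alpha_3-\alpha_4)+\ip{2\vartheta_1\sigma}{\bff}+\ip\mu\bff\equiv0\pmod P.
\end{equation}
The absolute values of the entries of $\bff$ sum to at most $32t^2H$. The first two terms of~\eqref{eq:pair2} are thus integers of absolute value at most $32t^2H^2L$ and $64t^2H^2L$, and their sum lies in $[-Z,Z]$. Lemma~\ref{lem:mu} forces $\bff=0$.

Since $\beta_1,\beta_3\neq0$ and both $\bv_1$ and $\bv_3$ have entries in $\{0,\pm1\}$, we get $\bv_3=\pm\bv_1$. Exchanging the indices $3$ and $4$ if necessary, assume $\bv_3=\bv_1$, so that $\beta_3=\beta_1$. Now~\eqref{eq:pair1} gives $\alpha_1+\alpha_3=\alpha_2+\alpha_4$. The only remaining term of~\eqref{eq:pair2} is smaller than $P$ in absolute value, so $\alpha_1+\alpha_2=\alpha_3+\alpha_4$. Adding the two equations gives $\alpha_1=\alpha_4$, a contradiction.
\end{IEEEproof}

Lemmas~\ref{lem:unpaired} and~\ref{lem:paired} are incompatible, which proves Theorem~\ref{th:hash}. We can now complete the proof of Theorem~\ref{th:main}.

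\begin{theorem}
For $t\in\{3,4,5\}$ there is a $t$-substitution read code of redundancy at most $(t-2)\log n+O((\log n)^{9/10})$.
\end{theorem}
\begin{IEEEproof}
Apply Theorem~\ref{th:hash} to the alphabet of compositions, with $N=n+\ell-1$ and $B=2tb=O(\log n)$. By Corollary~\ref{cor:clusters}, every fiber of the map $\bx\mapsto\Phi(\cR(\bx))$ on $\cS$ is a $t$-substitution read code. By~\eqref{eq:S}, the largest fiber has the stated redundancy.
\end{IEEEproof}

\emph{Remark:} Theorem~\ref{th:hash} with $B=2$ also gives
\[
A_Q(N,d)\geq Q^N N^{3-d}\,2^{-O((\log_2N)^{9/10})}\qquad\text{for }d\in\{4,5,6\},\quad Q\leq2^{(\log_2N)^{1/5}}.
\]
At these distances, the exponent of~\cite{Yek} thus persists for growing alphabets. For fixed $Q$, the error term in~\cite{Yek} is smaller than ours.

\section{Conclusion}\label{sec:concl}

For every alphabet and every window length $\ell\geq2$, correcting two or three substitutions in a read vector costs $(1+o(1))\log n$ symbols, and correcting four costs $(2+o(1))\log n$. The upper bounds are existence results, and we have not given efficient encoders.

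For $t=5$ the leading coefficient lies between $2$ and $3$, and by Theorem~\ref{th:classical} a better construction would also improve the known classical codes of distance six. For $t\geq6$ it lies between $\lfloor t/2\rfloor$ and $t-1$. A natural next step is to reach $t-2$ in this range. The second-order terms are open for all $t\geq2$; for instance, we do not know whether $\rho_2(n)=\log n+O(1)$.

\appendix

\subsection{Proof of Lemma~\ref{lem:behrend}}

\begin{IEEEproof}
The squared Euclidean norm takes at most $(u+3)4^u$ values on $\{0,\ldots,2^u-1\}^{u+3}$. Some sphere therefore contains at least $2^{u^2+u}/(u+3)\geq2^{u^2}$ of these points. Read $2^{u^2}$ of them as digit strings in base $C2^u$, and let $D$ be the resulting set of integers. It lies below $M=(C2^u)^{u+3}=2^{u^2+O(u)}$.

In the equation $\bc\cdot\bd=0$, move the negative term to the other side. The coefficients on each side then sum to at most $C$, so no carries occur, and the equation holds for the underlying points. It expresses one point of the sphere as an average, with positive weights, of points of the sphere. By strict convexity of the ball, all these points coincide.
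\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:cover}}

\begin{IEEEproof}
Choose the $K$ maps independently and uniformly at random. Each extends a given partial map on at most $20$ elements with probability at least $\varepsilon=(2C+1)^{-40}$. There are at most $(1+(2C+1)^2|\cT|)^{20}$ such partial maps. The probability that one of them is missed is at most this number times $e^{-\varepsilon K}$, which is less than one for a suitable $K=O(\log_2|\cT|)$.
\end{IEEEproof}

\end{document}
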